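\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}

\title[Smooth convex extension from convex sets]{Smooth convex extension from convex sets:\\ unbounded domains and the exact loss of derivatives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Azagra and Mudarra characterized the jets on a compact convex set $C\subset\R^n$ that have a convex $C^\infty$ extension. For jets of finite order $m$ they obtained convex extensions of class $C^{m-n-1}$. We extend the $C^\infty$ characterization to all closed convex sets. For compact $C$ we reduce the loss from $n+1$ derivatives to at most two, and for $m\ge4$ we determine the exact loss for every $C$. In particular, their condition $(CW^m)$ is not sufficient for convex $C^m$ extension on any convex body of dimension at least two. Finally, we characterize convex $C^2$ extendability by a three-point inequality, and we prove that no finite-point principle holds when $3\le m<\infty$.
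\end{abstract}

\maketitle

\section{Introduction}

Let $C\subset\R^n$ be nonempty, closed and convex. Write $d(x)=\operatorname{dist}(x,C)$, $C_t=\{d\le t\}$ and $B_R=\{|x|\le R\}$. By Whitney's theorem \cite{W}, a family of polynomials on $C$ satisfies Whitney's condition of order $m\le\infty$ exactly when it is the $m$-jet of some $f\in C^m(\R^n)$. We therefore take such an $f$ as the datum.

For $k\le m$, a \emph{convex $C^k$ extension} of $f$ is a convex $F\in C^k(\R^n)$ with $D^jF=D^jf$ on $C$ for all $j\le k$. When $C$ has interior points, this just means $F=f$ on $C$. All the extension criteria below depend only on the jet of $f$ on $C$.

\subsection*{Previous results}
For compact $C$ and $2\le m<\infty$, Azagra and Mudarra \cite{AM} introduced a necessary condition for convex $C^m$ extension. By Taylor's theorem it is equivalent to
\[
D^2f\ge -o(t^{m-2})\,I\quad\text{uniformly on }C_t\text{ as }t\to0. \tag{$CW^m$}
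\]
For compact $C$ they proved the following.
\begin{enumerate}
\item A convex $C^\infty$ extension exists if and only if $(CW^m)$ holds for every $m$ \cite[Theorem 1.3]{AM}.
\item If $m\ge n+3$, then $(CW^m)$ gives a convex $C^{m-n-1}$ extension \cite[Theorem 1.8]{AM}.
\item If $m\ge3$ and $C$ is a finite intersection of ovaloids of class $C^{m-1}$, then $(CW^m)$ gives a convex $C^{m-1}$ extension \cite[Theorem 1.10]{AM}. There is no loss if $n=1$ or $C$ is a point.
\item For a segment in $\R^2$ and odd $m$, at least two derivatives can be lost \cite[Example 4.2]{AM}.
\end{enumerate}
They left open the optimal loss, and whether $(CW^m)$ gives a convex $C^m$ extension when $C$ has interior points. The case of a positive definite Hessian is due to Ghomi \cite{G} and Yan \cite{Y}. Convex extension of $1$-jets is understood on arbitrary sets \cite{AM1,AM2,A2,M}. For jets of order at least two with possibly degenerate Hessian, (1)--(4) are, to our knowledge, the best previous results.

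\subsection*{New results}
Our first theorem removes compactness from (1). Call a function $u$ on $\R^n$ \emph{negligible} if for all $R,N\in\mathbb N$ there is $K$ such that $|u|\le Kd^N$ on $B_R$. A smooth function is negligible exactly when it vanishes on $C$ with all its derivatives. Put
\[
L_z(x)=f(z)+\langle\nabla f(z),x-z\rangle .
\]

\begin{mainthm}\label{A}
Let $C$ be any nonempty closed convex set and let $f\in C^\infty(\R^n)$. Then $f$ has a convex $C^\infty$ extension if and only if there is a negligible function $e\ge0$ such that, for all $x\in\R^n$ and $y\in C$,
\begin{itemize}
\item[(a)] $D^2f(x)\ge-e(x)I$,
\item[(b)] $f(x)\ge L_y(x)-e(x)$,
\item[(c)] $f(y)\ge L_x(y)-e(x)(1+|y|)$.
\end{itemize}
\end{mainthm}

For compact $C$, condition (a) says that all the $(CW^m)$ hold. Conditions (b) and (c), with a larger $e$, then follow from Taylor's formula on $[x,y]\subset C_{d(x)}$. So Theorem~\ref{A} contains (1). In general neither (b) nor (c) can be dropped (Remark~\ref{indep}).

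Call a compact set $C$ \emph{strongly convex} if $C=\{\psi\le0\}$ for some $\psi:\R^n\to\R$ with $\psi-|x|^2$ convex. No smoothness is required. This class contains the sets in (3) and all nonempty intersections of closed balls of a common radius. Define
\[
\ell(C)=\begin{cases}
0&\text{if $n=1$ or $C$ is a point},\\
1&\text{if $n\ge2$ and $C$ is strongly convex but not a point},\\
2&\text{otherwise}.
\end{cases}
\]

\begin{mainthm}\label{B}
Let $C$ be compact and convex, and let $2\le m<\infty$.
\begin{itemize}
\item[(i)] If $m-\ell(C)\ge2$, every $f\in C^m(\R^n)$ satisfying $(CW^m)$ has a convex $C^{m-\ell(C)}$ extension.
\item[(ii)] If $\ell(C)\ge1$, some polynomial satisfies $(CW^m)$ and has no convex $C^m$ extension.
\item[(iii)] If $\ell(C)=2$ and $m\ge4$, some $f\in C^\infty(\R^n)$ satisfies $(CW^m)$ and has no convex $C^{m-1}$ extension. The same holds for $m=3$ if $\partial C$ contains a segment.
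\end{itemize}
\end{mainthm}

Thus for every $m\ge4$ and every compact convex $C$, the optimal loss is exactly $\ell(C)$. Part (ii) answers the question of \cite{AM} negatively for every convex body in dimension $n\ge2$. The orders $m=2,3$ are discussed in Remark~\ref{low}.

Extension without loss therefore needs a new condition. Put
\[
\Delta_f(t)=\sup_{x,z\in C_t}\Big\{f\Big(\frac{x+z}2\Big)-\frac{f(x)+f(z)}2\Big\}\ \ge0 .
\]
If $C$ is compact and $F$ is a convex $C^k$ extension, then $F-f=o(t^k)$ on $C_t$. Hence a necessary condition for convex $C^k$ extension is
\begin{equation}\label{J}
\Delta_f(t)=o(t^k)\quad\text{as }t\to0.
\end{equation}
For example, $f=(y-x^2)^2$ is convex on $C=[-1,1]\times[-1,0]$, but the points $(\pm\sqrt t,t)$ give $\Delta_f(t)\ge t^2$. So $f$ has no convex $C^2$ extension.

\begin{mainthm}\label{C}
Let $C$ be compact and convex. A function $f\in C^2(\R^n)$ has a convex $C^2$ extension if and only if $\Delta_f(t)=o(t^2)$.
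\end{mainthm}

Whitney's condition, $(CW^m)$ and \eqref{J} each test the jet at a bounded number of points at a time. The next definition captures conditions of this kind. Say that $f$ is \emph{$N$-point extendable in $C^m$} if there is a relatively compact family $\mathcal F\subset C^m(\R^n)$ of convex functions such that, for each $E\subset C$ with at most $N$ points, some $F\in\mathcal F$ has the same $m$-jet as $f$ on $E$. The topology is that of locally uniform convergence of the derivatives of order at most $m$.

\begin{mainthm}\label{D}
\begin{itemize}
\item[(i)] If $C$ is compact and convex and $f$ is $3$-point extendable in $C^2$, then $f$ has a convex $C^2$ extension.
\item[(ii)] Let $n\ge2$ and $3\le m<\infty$. There are a cube $C\subset\R^n$ and a polynomial $f$ that is $N$-point extendable in $C^m$ for every $N$, but has no convex $C^m$ extension.
\end{itemize}
\end{mainthm}

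Two points suffice for $m=1$ by \cite{AM1}, and one point suffices for $m=\infty$ by (1). So for compact convex sets in dimension $n\ge2$, this finite-point principle holds exactly when $m\in\{1,2,\infty\}$. For related finiteness principles see \cite{FIL} (nonnegative functions) and \cite{Dr} (convex $C^{1,1}$ functions).

\section{Tools}

The letter $K$ denotes constants that may change from line to line. Fix an even smooth probability density $\rho$ supported in $B_1$, and put $\rho_t=t^{-n}\rho(\cdot/t)$. Since $d$ is convex and $1$-Lipschitz, $d_t=d*\rho_t$ is smooth and convex, and
\begin{equation}\label{dt}
d\le d_t\le d+t,\qquad |D^jd_t|\le K_jt^{1-j}\quad(j\ge1).
\end{equation}

Fix a smooth convex $\mu:\R\to\R$ with $\mu(s)=\max\{s,0\}$ for $|s|\ge1$. Then $\mu\ge0$ and $0\le\mu'\le1$. The usual smooth maximum (see, for instance, \cite{A1}) is
\[
M_\eta(a,b)=b+\eta\,\mu\big((a-b)/\eta\big),\qquad \eta>0.
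\]
It is convex and nondecreasing in each variable. It satisfies $M_\eta(a+c,b+c)=M_\eta(a,b)+c$, and it equals $\max\{a,b\}$ when $|a-b|\ge\eta$.

We use the following standard fact. If $v$ is $C^k$ off $C$ and $D^jv=o(d^{k-j})$ locally uniformly as $d\to0$, for all $j\le k$, then the extension of $v$ by zero is $C^k$ and has zero $k$-jet on $C$.

We also use a Whitney partition of unity $\{\chi_Q\}$ of $\R^n\setminus C$ \cite[Chapter VI]{S}. It is smooth, nonnegative and locally finite, and $\chi_Q$ is supported in a compact cube $Q\subset\R^n\setminus C$. Each point lies in at most $N_0=N_0(n)$ cubes. On $Q$, the function $d$ is comparable to $\operatorname{diam}Q$ and $|D^j\chi_Q|\le K_jd^{-j}$.

\begin{lemma}\label{glob}
Let $C$ be compact, and let $G$ be convex and $C^k$ on $\{d<r\}$. Choose $A$ with $Ar/16>1+\sup_{C_{r/2}}|G|$, and put $\Psi=A(d_{r/8}-r/4)$. The function equal to $M_1(G,\Psi)$ on $C_{r/2}$ and to $\Psi$ elsewhere is convex and $C^k$ on $\R^n$, and equals $G$ on $C_{r/16}$.
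\end{lemma}

\begin{proof}
By \eqref{dt}, $\Psi<G-1$ on $C_{r/16}$ and $\Psi>G+1$ near $\{d=r/2\}$. So the two formulas agree near $\{d=r/2\}$, and each is $C^k$ and convex.
\end{proof}

\section{Closed convex sets: proof of Theorem \ref{A}}

In \cite{AM}, convexity is obtained by adding a convex function that vanishes on $C$ and has positive definite Hessian elsewhere. No such function exists if $C$ contains a line. We make the correction in $\R^{n+1}$ instead, and define the extension implicitly. The reduction to coercive data and the use of convex envelopes follow ideas of \cite{A1,AM1,AM2}.

\begin{lemma}\label{gauge}
Let $u$ be negligible, and put $u_R(t)=\sup_{B_R\cap C_t}|u|$, with $\sup\emptyset=0$. There is a bounded nondecreasing function $\alpha$ on $[0,\infty)$, vanishing exactly at $0$, such that as $t\to0$,
\[
\alpha(t)=O(t^N)\ \text{ for every }N,\qquad u_R(t)=o(\alpha(t))\ \text{ for every }R.
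\]
\end{lemma}

\begin{proof}
Choose $\tau_j\in(0,1]$ with $u_j(t)\le t^j$ for $t\le\tau_j$, and put $\sigma(t)=\sup_{j\ge1}u_j(\min\{t,\tau_j\})$. The terms with $j\ge N$ are at most $\min\{t,1\}^N$, so $\sigma(t)=O(t^N)$ for every $N$. Also $u_j\le\sigma$ near $0$. Take $\alpha(t)=\sqrt{\sigma(t)}+\exp(-1/t)$ and $\alpha(0)=0$.
\end{proof}

We call such an $\alpha$ a \emph{majorant} for $u$.

\subsection*{Necessity}
Let $F$ be a convex $C^\infty$ extension and put $u=F-f$. The function
\[
e=|u|+(1+|x|)|\nabla u|+|D^2u|
\]
is negligible. Conditions (a)--(c) follow from $D^2F\ge0$, the tangent plane inequalities for $F$, and $|y-x|\le(1+|x|)(1+|y|)$.

\subsection*{Sufficiency}
By (a), $f|_C$ is convex, so we may assume $C\ne\R^n$. The hypotheses and the conclusion are unchanged if we add an affine function to $f$ or multiply $f$ by a positive constant. We argue by induction on $n$, the case $n=0$ being trivial.

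\medskip
\noindent\emph{Step 1: reduction to coercive data.}
Suppose that $f$ is affine on a line $y_0+\R v\subset C$, with $|v|=1$. We may assume that it is constant there. Taking $y=y_0+sv$ and $s\to\pm\infty$ in (c) gives $|\partial_vf|\le e$.

Let $\pi$ be the orthogonal projection onto $v^\perp$. Since $C+\R v=C$, we have $d\circ\pi=d$. Integrating along $[\pi x,x]$ shows that $f-f\circ\pi$ is negligible. The restriction of $f$ to $v^\perp$ satisfies (a)--(c) for the set $C\cap v^\perp$. By induction it has a convex $C^\infty$ extension $F_1$, and $F_1\circ\pi$ solves our problem.

Suppose now that there is no such line. By \cite[Corollary 13.4.2]{R}, the conjugate $\xi\mapsto\sup_{y\in C}(\langle\xi,y\rangle-f(y))$ is then finite on a nonempty open set, hence bounded on a ball. So $f(y)\ge\langle\xi_0,y\rangle+c|y|-K$ on $C$, for some $\xi_0$ and $c>0$. After normalizing, we may assume
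\begin{equation}\label{coer}
f(y)\ge2(1+|y|)\qquad(y\in C).
\end{equation}

\medskip
\noindent\emph{Step 2: a finite convex function $g_0\ge|x|$ with $g_0-f$ negligible.}
Let $\alpha$ be a majorant for $e$. The function $\eta=e+\alpha\circ d$ is negligible. For each $z$ with $\eta(z)\le1$, define the affine function $A_z=(1-\eta(z))L_z$. By (c) and \eqref{coer},
\begin{equation}\label{Az}
A_z(y)\le f(y)-\eta(z)f(y)+\eta(z)(1+|y|)\le f(y)-\eta(z)\qquad(y\in C).
\end{equation}
We claim that there are constants $K_{R,N}\ge1$ such that
\begin{equation}\label{Aloc}
A_z(x)\le f(x)+K_{R,N}\,d(x)^N\qquad(x,z\in B_R,\ \eta(z)\le1).
\end{equation}
These functions $A_z-f$ are uniformly bounded and uniformly Lipschitz on $B_{R+1}$. So it suffices to treat small $d(x)$. Choose $\delta\in(0,1)$ such that $f\ge1$ on $B_R\cap C_\delta$ and $2R^2e_R(t)\le\alpha(t)$ for $t\le\delta$.

If $d(z)>\delta$, then $A_z-f\le-\alpha(\delta)$ on $C$ by \eqref{Az}. Hence $A_z(x)\le f(x)$ when $d(x)$ is small, uniformly in $z$.

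If $t=\max\{d(x),d(z)\}\le\delta$, then $[x,z]\subset B_R\cap C_t$, and (a) gives $L_z(x)\le f(x)+\alpha(t)$. Therefore
\[
A_z(x)\le f(x)-\alpha(d(z))+\alpha(t)\le f(x)+\alpha(d(x)).
\]
This proves \eqref{Aloc}.

Put $\eps_j=1/\max_{N\le j}K_{j,2N}$. Let $U_j$ be the set of $z\in B_j$ such that $\eta(z)\le1$ and, for some $y\in C$, $A_z\le L_y+\eps_j$ on $B_j$. As $z\to y\in C$, we have $A_z\to L_y$ locally uniformly. So $U=\bigcup_jU_j$ is a neighbourhood of $C$. Define
\[
g_0(x)=\max\Big\{|x|,\ \sup_{z\in U}A_z(x)\Big\}.
\]
Fix $R,N$ and let $x\in B_R$. If $z\in U_j$ with $j\ge\max\{R,N\}$, then (b) and \eqref{Aloc} give
\[
A_z(x)-f(x)\le\min\{e(x)+\eps_j,\ d(x)^{2N}/\eps_j\}\le e(x)+d(x)^N .
\]
The remaining $z\in U$ are covered by \eqref{Aloc} with radius $\max\{R,N\}$. Also $|x|<f(x)$ near $C$. Thus $g_0$ is finite and convex, and $(g_0-f)_+$ is negligible. On $U$ we have $g_0\ge(1-\eta)f$, so $g_0-f$ is negligible.

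\medskip
\noindent\emph{Step 3: a convex $g\in C^1(\R^n)$ with $g-f$ and $\nabla(g-f)$ negligible.}
Let $\phi=\sum_Q\chi_Q\max_Q|g_0-f|$ off $C$, and $\phi=0$ on $C$. Each derivative of $\phi$ off $C$ is locally $O(d^N)$ for every $N$, so $\phi$ is smooth and negligible. Let $g$ be the convex envelope of $f+\phi$. Then $g_0\le g\le f+\phi$, so $u=g-f$ is negligible.

That $g$ is $C^1$ is a case of \cite{KK}; here is the short argument. Fix $x$. Take a convex combination $x=\sum\lambda_ix_i$ of at most $n+2$ points for which $\sum\lambda_i(f+\phi)(x_i)$ is arbitrarily close to $g(x)$. Let $\lambda_0$ be the largest weight. Since $f+\phi\ge|\cdot|$, we have $|x_0|\le(n+2)(g(x)+1)$. Replacing $x_0$ by $x_0\pm v/\lambda_0$ gives
\[
g(x+v)+g(x-v)-2g(x)\le K_x|v|^2\qquad(|v|\le1).
\]
So the convex function $g$ is differentiable, hence $C^1$.

For $x\in B_R$ and $|v|\le1$, convexity of $g$ gives $\langle\nabla u(x),v\rangle\le u(x+v)-u(x)+K_R|v|^2$. When $0<d(x)\le1$, take $|v|=d(x)^N$ and use $u=O(d^{2N})$ on $B_{R+1}$. This gives $|\nabla u(x)|\le Kd(x)^N$. On $C$ we have $\nabla u=0$, because $u=O(d^2)$. So $\nabla u$ is negligible.

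\medskip
\noindent\emph{Step 4: a convex correction in $\R^{n+1}$.}
Let $e^*=e+|\nabla u|/d+|u|/d^2$ off $C$, and $e^*=0$ on $C$. This function is negligible; let $\beta$ be a majorant for it. The function
\[
q(x,s)=\exp\big(\sqrt{1+|x|^2}-s\big)
\]
has positive definite Hessian on $\R^{n+1}$ and decreases in $s$. With $t_i=2^{-i}$, put
\[
\Phi(x,s)=\sum_{i\ge0}\beta(8t_i)\,\mu\Big(\frac{d_{t_i}(x)}{t_i}+q(x,s)-3\Big).
\]
On a compact set, the derivatives of order $j$ of the $i$th term are $O(\beta(8t_i)t_i^{-j-1})$. So $\Phi$ is smooth. It is convex, nonnegative, and nonincreasing in $s$.

At a point $(y,f(y))$ with $y\in C$, every argument of $\mu$ is at most $-1$, by \eqref{dt} and \eqref{coer}. Hence $\Phi$ vanishes there with all its derivatives.

For $x\notin C$, let $\bar d(x)=\min\{d(x),1\}$ and choose $i$ with $4t_i\le\bar d(x)<8t_i$. The argument of $\mu$ in the $i$th term exceeds $1$, so $D^2\Phi(x,s)\ge\beta(\bar d(x))D^2q(x,s)$. Let $\lambda(x)$ be the minimum of the least eigenvalue of $D^2q(x,s)$ over $s$ in
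\[
J_x=\big[g(x)-1,\ g(x)+1+\Phi(x,g(x)-1)\big].
\]
The function $\lambda$ is continuous and positive. With $\kappa(x)=\lambda(x)\beta(\bar d(x))$, we have
\begin{equation}\label{margin}
D^2\Phi(x,s)\ge\kappa(x)I\qquad(x\in\R^n,\ s\in J_x).
\end{equation}
On each Whitney cube, $\kappa$ has a positive lower bound. Moreover $e^*(x)/\kappa(x)\to0$ as $x\notin C$ tends to a point of $C$.

\medskip
\noindent\emph{Step 5: smoothing $g$.}
Call a smooth function $w$ \emph{admissible} for a Whitney cube $Q$ if, on $Q$, we have $|w-g|\le1$ and
\[
\chi_QD^2w+\nabla\chi_Q\otimes\nabla(w-g)+\nabla(w-g)\otimes\nabla\chi_Q+(w-g)D^2\chi_Q\ge-\frac{\kappa}{N_0}I .
\]
Since $g$ is convex and $C^1$, the function $g*\rho_t$ is admissible for $Q$ when $t$ is small. For $w=f$, the left side is at least $-Ke^*I$, with $K$ independent of $Q$. So each point of $C$ has a neighbourhood such that $f$ is admissible for every cube meeting it.

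For each $Q$ choose an admissible $w_Q$, taking $w_Q=f$ whenever possible. Put $h=\sum_Q\chi_Qw_Q$ off $C$, and $h=f$ on $C$. Then $h=f$ near $C$, so $h$ is smooth, and $|h-g|\le1$. Sum the inequalities above and use $\sum\nabla\chi_Q=0$ and $\sum D^2\chi_Q=0$. This gives
\begin{equation}\label{hess}
D^2h\ge-\kappa I
\end{equation}
off $C$. On $C$ the same inequality holds by (a).

\medskip
\noindent\emph{Step 6: the extension.}
Let $H(x,s)=h(x)-s+\Phi(x,s)$. Since $\partial_sH\le-1$, the equation $H(x,F(x))=0$ defines a smooth function $F$ on $\R^n$. From $F=h+\Phi(\cdot,F)$ we get $F\ge h\ge g-1$. Monotonicity of $\Phi$ in $s$ then gives $F(x)\in J_x$.

By \eqref{margin} and \eqref{hess}, $D^2H\ge0$ on the graph of $F$. Differentiate the equation twice in a direction $v$, and put $\tilde v=(v,\partial_vF)$. We obtain
\[
(-\partial_sH)\,\partial_v^2F=D^2H(\tilde v,\tilde v)\ge0 .
\]
So $F$ is convex. For $y\in C$ we have $H(y,f(y))=0$, so $F(y)=f(y)$. By Step 4, $F-h=\Phi(\cdot,F)$ vanishes at $y$ with all its derivatives. Since $h=f$ near $C$, $F$ is a convex $C^\infty$ extension of $f$. \qed

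\begin{remark}\label{indep}
Let $C$ be the $x$-axis in the $(x,y)$-plane. The functions
\[
f_1=y^2+x^2y^4,\qquad f_2=x^2+x^3y+(1+9x^4)y^2
\]
have nonnegative Hessian near $C$, so both satisfy (a).

The function $f_1$ satisfies (b), since $f_1\ge0$ and its tangent planes on $C$ vanish. It fails (c) by Step 1, because $\partial_xf_1$ is not negligible.

The function $f_2$ satisfies (c): its quadratic growth on $C$ reduces (c) to bounded parts of $C$, where it follows from (a). It fails (b), because $L_{(s,0)}(0,1)=s^3-s^2$ is unbounded above.
\end{remark}

\section{Finite order: proofs of Theorems \ref{B}(i), \ref{C} and \ref{D}(i)}

From now on $C$ is compact. Put $S_t=\{t/2<d<4t\}$. The next result reduces convex extension, without loss, to a separate problem on each shell $S_t$. No compatibility between different shells is required.

\begin{proposition}\label{shell}
Let $2\le k<\infty$, and let $f\in C^k(\R^n)$ be convex on $C$. Then $f$ has a convex $C^k$ extension if and only if for each small $t$ there is $u_t\in C^k(S_t)$ such that
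\[
D^2(f+u_t)\ge0\ \text{ on }S_t,\qquad \sup_{S_t}|D^ju_t|=o(t^{k-j})\quad(0\le j\le k).
\]
\end{proposition}

\begin{proof}
If $F$ is an extension, take $u_t=F-f$.

Conversely, let $t_i=2^{-i}$ for large $i$. Choose positive numbers $\eps_i$ decreasing to $0$ such that, with $\eta_i=\eps_it_i^k$, we have $|D^ju_{t_i}|\le\eta_it_i^{-j}$ for $j\le k$. Define
\[
b_i=\frac{48\eta_i}{t_i},\qquad c_i=\sum_{l\ge i}(b_l-b_{l+1})t_l,\qquad v_i=u_{t_i}+b_id_{t_i/48}-c_i .
\]
Since $k\ge2$, we have $b_{i+1}\le b_i/2$. Also $0\le c_i\le b_it_i$. On $S_{t_i}$, \eqref{dt} gives
\begin{equation}\label{vi}
D^2(f+v_i)\ge0,\qquad |v_i-(b_id-c_i)|\le2\eta_i,\qquad |D^jv_i|\le K\eta_it_i^{-j}\quad(j\le k).
\end{equation}

The sets $T_i=\{3t_i/4\le d\le5t_i/4\}$ are disjoint, and $T_i\subset S_{t_i}\cap S_{t_{i+1}}$. On $T_i$,
\[
|v_i-v_{i+1}-(b_i-b_{i+1})(d-t_i)|\le4\eta_i,
\]
while $(b_i-b_{i+1})t_i/4\ge6\eta_i$. Thus $v_i-v_{i+1}\ge2\eta_i$ where $d=5t_i/4$, and $v_i-v_{i+1}\le-2\eta_i$ where $d=3t_i/4$. Consequently the formulas
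\[
v=M_{\eta_i}(v_i,v_{i+1})\ \text{ on }T_i,\qquad v=v_i\ \text{ on }\{5t_i/4<d<3t_{i-1}/4\}
\]
define a $C^k$ function on some set $\{0<d<r\}$. On $T_i$ we have $f+v=M_{\eta_i}(f+v_i,f+v_{i+1})$. So $D^2(f+v)\ge0$ on $\{0<d<r\}$.

On $T_i$ we can also write $v=\eta_iM_1(v_i/\eta_i,v_{i+1}/\eta_i)$. The chain rule and \eqref{vi} give $|D^jv|\le K\eta_it_i^{-j}$ there. Hence $D^jv=o(d^{k-j})$ for $j\le k$, and $v$ extends by zero to a $C^k$ function with zero $k$-jet on $C$.

The Hessian of $f+v$ is nonnegative on $\partial C$ by continuity, and in the interior of $C$ by hypothesis. So $f+v$ is convex on $\{d<r\}$. Apply Lemma~\ref{glob}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(i)]
Write $\ell=\ell(C)$. For small $t$ we find a smooth function $q_t$ on $S_t$ with
\[
D^2q_t\ge2I,\qquad |D^jq_t|\le K_jt^{2-\ell-j}\quad(j\ge0).
\]
If $\ell=2$, take $q_t=|x|^2$. If $\ell=0$, take $q_t=d^2$. If $\ell=1$, take $q_t=\psi*\rho_{t/2}$, with $\psi$ as in the definition of strong convexity. In this last case $\psi$ is locally Lipschitz, so $0<\psi\le Kd$ on $C_1\setminus C$, and the derivative bounds follow by differentiating the kernel.

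By $(CW^m)$, $f$ is convex on $C$ and $D^2f\ge-\omega(t)t^{m-2}I$ on $C_{4t}$, where $0\le\omega(t)\to0$. Apply Proposition~\ref{shell} with $k=m-\ell$ and $u_t=\omega(t)t^{m-2}q_t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Necessity is \eqref{J}. Suppose $\Delta_f(t)=o(t^2)$. Letting $t\to0$ shows that $f$ is convex on $C$.

We first use the classical argument for approximately convex functions \cite{HU,NN}. Put $\eta=\Delta_f(5t)$. On a segment in $C_{5t}$, let $\sigma$ be the maximum of $f$ minus its affine interpolant at the endpoints. A maximum point is the midpoint of the nearer endpoint and another point of the segment. So $\sigma\le\sigma/2+\eta$, that is, $\sigma\le2\eta$. By induction, Jensen's inequality for $n+2$ points of $C_{5t}$ holds with error at most $2(n+1)\eta$. By Carath\'eodory's theorem, the convex envelope $g_t$ of $f|_{C_{5t}}$ satisfies
\[
0\le f-g_t\le2(n+1)\eta\le\theta^3t^2
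\]
for some $\theta=\theta(t)>0$ that tends to $0$ with $t$.

Put $u_t=g_t*\rho_{\theta t}-f$ on $\{d<4t\}$. Then $f+u_t$ is convex, and
\[
D^ju_t=(g_t-f)*D^j\rho_{\theta t}+\big((D^jf)*\rho_{\theta t}-D^jf\big).
\]
The first term is $O(\theta^{3-j}t^{2-j})$. The second is $O(\theta^2t^2)$ for $j=0$, since $\rho$ is even; it is $O(\theta t)$ for $j=1$ and $o(1)$ for $j=2$. So Proposition~\ref{shell} applies with $k=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(i)]
Given $x,z\in C_t$, let $x',z'$ be their nearest points in $C$. Choose $F\in\mathcal F$ with the same $2$-jet as $f$ at $x'$, $z'$ and $(x'+z')/2$. The Hessians of the members of $\mathcal F$ are equicontinuous on $C_1$. So $F-f=o(t^2)$ at $x$, $z$ and $(x+z)/2$, uniformly in $x,z$. Since $F$ is convex, $\Delta_f(t)=o(t^2)$. Apply Theorem~\ref{C}.
\end{proof}

\section{Sharpness: proof of Theorem \ref{B}(ii) and (iii)}

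Let $p\in\partial C$, and let $\nu$ be an outer unit normal at $p$, so that $\langle z-p,\nu\rangle\le d(z)$ for all $z$. Suppose that $\xi$ is a unit vector with $d(p+s\xi)=O(s^2)$ as $s\to0$. Then $\xi\perp\nu$, and we use the coordinates
\begin{equation}\label{coord}
x=\langle z-p,\xi\rangle,\qquad y=\langle z-p,\nu\rangle\le d(z).
\end{equation}
If a function $g$ depends only on $x,y$, and $g_{yy}\ge\sigma>0$ at a point, then completing the square gives
\begin{equation}\label{schur}
D^2g\ge\min\{0,\ g_{xx}-g_{xy}^2/\sigma\}\,I
\end{equation}
at that point.

\begin{lemma}\label{poly}
Let $a\in\{2,4\}$ and let $k\ge2$ be an integer. Suppose that $d(p+s\xi)=O(s^a)$ for some $p\in\partial C$ and some unit vector $\xi$. Then there is a polynomial $f$ with $D^2f\ge-Kd^{k-2/a}I$ on $C_1$ that has no convex $C^k$ extension.
\end{lemma}

\begin{proof}
In the coordinates \eqref{coord}, put
\[
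Q=x^{a-2}(x^a-y)(2x^a-y)^{k-2},\qquad P=\int_0^x(x-s)Q(s,y)\,ds,\qquad f=Ay^2+P .
\]
Let $\varrho=x^a+|y|$ and $W=x^{a-2}\varrho^{k-1}$. Then $|Q|\le KW$ and $|P_{xy}|\le K|x|^{a-1}\varrho^{k-2}$. Since $2k-3\ge k-1$, on $C_1$ we have
\[
P_{xy}^2\le Kx^{a-2}\varrho^{2k-3}\le KW .
\]
Where $y\le x^a/2$ we have $Q\ge3^{1-k}W$. Where $y>x^a/2$ we have $W\le Ky^{k-2/a}\le Kd^{k-2/a}$.

Take $A$ so large that, on $C_1$, $f_{yy}\ge A$ and $P_{xy}^2/A\le3^{1-k}W$. Since $f_{xx}=Q$, \eqref{schur} gives the Hessian bound.

We have $P_{xx}(x,1)<0$ for $2^{-1/a}<x<1$. So there are $x_1,x_2$ with
\[
\delta=P\big(\tfrac{x_1+x_2}2,1\big)-\tfrac12\big(P(x_1,1)+P(x_2,1)\big)>0 .
\]
Also $P(\lambda x,\lambda^ay)=\lambda^{ak}P(x,y)$. For small $\lambda>0$, the points $p+\lambda x_i\xi+\lambda^a\nu$ lie in $C_{K\lambda^a}$. Hence $\Delta_f(K\lambda^a)\ge\delta\lambda^{ak}$, and \eqref{J} fails.
\end{proof}

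\begin{proof}[Proof of Theorem \ref{B}(ii)]
Here $n\ge2$ and $C$ is not a point. If $C$ has empty interior, let $p$ be the midpoint of a segment in $C$ and $\xi$ its direction. Otherwise, take a ball in $C$ that touches $\partial C$ at a point $p$, and let $\xi$ be tangent to the ball at $p$. In both cases $d(p+s\xi)=O(s^2)$. Apply Lemma~\ref{poly} with $a=2$ and $k=m$. The bound $D^2f\ge-Kd^{m-1}I$ implies $(CW^m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}(iii)]
If $\partial C$ contains a segment and $m\ge3$, apply Lemma~\ref{poly} at its midpoint with $a=4$ and $k=m-1$. The bound $D^2f\ge-Kd^{m-3/2}I$ implies $(CW^m)$.

It remains to treat $m\ge4$ and a strictly convex body $C$ that is not strongly convex.

\medskip
\noindent\emph{Step 1: boundary points of small curvature.}
Assume $0\in\operatorname{int}C$ and $C\subset B_R$. Let $\gamma$ be the Minkowski functional of $C$, so that $d\le R(\gamma-1)_+$. Let $0<\eps<1/(2R)$. The function $\gamma^2-\eps^2|\cdot|^2$ is not convex, since otherwise $\psi=(\gamma^2-1)/\eps^2$ would show that $C$ is strongly convex.

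We use Alexandrov's theorem in the following form \cite[Sections 6.3--6.4]{EG}. The distributional Hessian of a convex function is a nonnegative matrix measure. At almost every point the function has a second order Taylor expansion, whose Hessian is the density of the absolutely continuous part of that measure.

Hence, for $p$ in a set of positive measure, there is a unit vector $w$ such that the coefficient of $s^2$ in the expansion of $\gamma^2(p+sw)$ is less than $\eps^2$. By homogeneity, infinitely many such $p$ lie on $\partial C$. For these points,
\[
\gamma(p+sw)=1+\alpha s+\beta s^2+o(s^2),\qquad \beta\ge0,\quad\alpha^2+2\beta<\eps^2 .
\]
The vector $w'=w-\alpha p$ has length at least $1/2$, and
\[
\gamma(p+sw')=(1-\alpha s)\,\gamma\Big(p+\frac{sw}{1-\alpha s}\Big)=1+\beta s^2+o(s^2).
\]
So $\xi=w'/|w'|$ satisfies $d(p+s\xi)\le4R\eps^2s^2$ for small $|s|$.

We can therefore choose distinct points $p_j\in\partial C$, outer unit normals $\nu_j$ and unit vectors $\xi_j$ such that
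\[
d(p_j+s\xi_j)\le2^{-j}s^2\quad\text{for $|s|$ small, depending on }j.
\]
Passing to a subsequence, we may assume that $\nu_j\to\nu_\infty$ and $p_j\to p_\infty$, with $p_\infty\ne p_j$ for every $j$. Then $\nu_\infty$ is an outer normal at $p_\infty$.

Let $x_j,y_j$ be the coordinates \eqref{coord} at $p_j$. By strict convexity, $y_j<0$ on $C\setminus\{p_j\}$, and this holds for $j=\infty$ too. It follows that
\[
h_j=\tfrac12\inf_{i\ne j}|y_j(p_i)|>0,\qquad r_i=\tfrac12\inf_{j\ne i}|y_j(p_i)|>0 .
\]
These choices give
\begin{equation}\label{sep}
y_j\le-h_j\ \text{ on the ball }B(p_i,r_i)\qquad(i\ne j).
\end{equation}

\medskip
\noindent\emph{Step 2: one function for each point.}
Fix $j$ and drop it from the notation $x_j,y_j,h_j$. Choose a smooth convex function $\Theta$ on $\R$ that vanishes on $(-\infty,-h]$ and has $\Theta''\ge2\sigma>0$ on $[-h/2,1]$. After scaling, we may assume $\|\Theta(y)\|_{C^j(B_j)}<2^{-j}$. Choose a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,-h/2]$ and to $1$ on $[0,\infty)$. For small $t>0$ put
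\[
\tau=2^{-j}t^{m-3},\qquad g=\Theta(y)+\tau x^2(t-y)\chi(y)^2 .
\]
Since $m\ge4$, we have $\tau\le t$. So $\|g\|_{C^j(B_j)}\le2^{-j}$ for small $t$.

We claim that, for small $t$,
\begin{equation}\label{block}
D^2g\ge-2^{m-j}d^{m-2}I\ \text{ on }C_1,\qquad D^2g\ge0\ \text{ on a neighbourhood of }C.
\end{equation}
Where $y\le-h/2$ we have $D^2g\ge0$. On the rest of $C_1$, for small $t$, we have $g_{yy}\ge\sigma$ and $|g_{xy}|\le K\tau|x|\chi$. Hence
\begin{equation}\label{br}
g_{xx}-g_{xy}^2/\sigma\ge2\tau\chi^2\,(t-y-K_1tx^2),
\end{equation}
where $K_1$ depends on $j$ but not on $t$. There are two cases.

If $K_1x^2\le1/2$, the right side of \eqref{br} is nonnegative for $y\le t/2$. For $y>t/2$ it is at least $-2\tau y\ge-2^{m-2-j}d^{m-2}$.

On the compact set $C_1\cap\{K_1x^2\ge1/2\}$, strict convexity gives $\max\{-y,d\}\ge\delta$ for some $\delta>0$ independent of $t$. Where $-y\ge\delta$, the right side of \eqref{br} is nonnegative for small $t$. Where $d\ge\delta$, it is at least $-Kt\ge-2^{-j}d^{m-2}$ for small $t$.

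With \eqref{schur}, this proves \eqref{block}, the neighbourhood being $\{d<\min(t/2,\delta)\}$.

Put $s=(2^jt)^{1/2}$. For small $t$, the points $z_\pm=p_j+2t\nu_j\pm s\xi_j$ lie in $C_{3t}\cap B(p_j,r_j)$, and
\begin{equation}\label{defect}
g\Big(\frac{z_++z_-}2\Big)-\frac{g(z_+)+g(z_-)}2=\tau s^2t=t^{m-1}.
\end{equation}
Fix $t=t_j<1/j$ with all these properties, and call the resulting function $g_j$.

\medskip
\noindent\emph{Step 3: the sum.}
The function $f=\sum_jg_j$ is smooth on $\R^n$. By \eqref{block}, for each $J$ we have $D^2f\ge-2^{m-J}d^{m-2}I$ on some neighbourhood of $C$. So $(CW^m)$ holds. By \eqref{sep}, $f=g_j$ on $B(p_j,r_j)$. Then \eqref{defect} gives $\Delta_f(3t_j)\ge t_j^{m-1}$. By \eqref{J}, $f$ has no convex $C^{m-1}$ extension.
\end{proof}

\begin{remark}\label{low}
By \cite{AM1}, a Whitney $1$-jet on a compact set has a convex $C^1$ extension if $f(x)\ge L_y(x)$ on the set, with equality only when $\nabla f(x)=\nabla f(y)$. This holds under $(CW^2)$, because equality forces $x-y$ into the kernel of $D^2f$ along $[x,y]$. Hence the optimal loss for $m=2$ is $\min\{\ell(C),1\}$. For $m=3$ it is $\ell(C)$, except possibly for strictly convex bodies that are not strongly convex. For those bodies and $m=3$, we do not decide whether it is one or two.
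\end{remark}

\section{No finite-point principle: proof of Theorem \ref{D}(ii)}

It suffices to treat $n=2$. For $n>2$, take the product of the square below with a cube, and use functions independent of the extra variables.

Fix $m\ge3$ and put
\[
a=20,\qquad c=10(m-2)\ge10,\qquad b=ma=2c+2a .
\]
Define $z=y-x^a$ and
\[
P(x,y)=\int_0^x(x-s)\,s^c(y-s^a)^2\,ds,\qquad f=y^2+P-x^b .
\]
Thus $f_{xx}=x^cz^2-b(b-1)x^{b-2}$. Let $C=[0,r]\times[-r,0]$, where $r\le1/2$ will be chosen below and depends only on $m$.

\subsection*{There is no convex $C^m$ extension}
Suppose that $F$ is one, and put $v=F-f$. Along the curve $y=\gamma(x)=x^a$, as $x\to0^+$, we have
\[
v_{xx}\ge-f_{xx}\ge x^{b-2},\qquad D^jv=o(x^{b-aj})\quad(j=0,1,2).
\]
Put $\phi(x)=v(x,\gamma(x))$ and $\psi(x)=v_y(x,\gamma(x))$. Along the curve, the chain rule gives
\[
v_{xx}=\phi''-2(\gamma'\psi)'+\gamma''\psi+(\gamma')^2v_{yy}.
\]
Here $\phi=o(x^b)$, $\gamma'\psi=o(x^{b-1})$, and the last two terms are $o(x^{b-2})$.

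Fix a nonzero $\theta\ge0$ in $C_c^\infty(1,2)$. Multiply the identity by $\theta(x/\lambda)$ and integrate in $x$. After integration by parts, the right side is $o(\lambda^{b-1})$ as $\lambda\to0$. The left side is at least $\lambda^{b-1}\int\theta$. This is a contradiction.

\subsection*{Interpolation at $N$ points}
Fix $N$ and a number $r_N>0$, to be chosen below. Let $E\subset C$ have at most $N$ points, and let $x_1,\dots,x_l$ be the positive first coordinates of its points.

Fix smooth functions $\zeta,\chi:\R\to[0,1]$. We require that $\zeta=1$ on $[-1/2,1/2]$ and $\zeta=0$ outside $(-1,1)$, and that $\chi=1$ on $(-\infty,1/4]$ and $\chi=0$ on $[1/2,\infty)$. For $0<x\le1$ put $V(x)=-2x^b$ and
\[
w(x)=\int_0^xV'(s)\,\zeta\Big(\frac s{r_N}\Big)\prod_{i=1}^l\Big(1-\zeta\Big(\frac{s-x_i}{x_i^2}\Big)\Big)\,ds .
\]
The function $w$ is constant near each $x_i$ and for $x\ge r_N$. The $i$th factor of the product differs from $1$ only on an interval of length at most $2x_i^2$ inside $[x_i/2,2x_i]$. Therefore
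\begin{equation}\label{w}
|w^{(j)}|\le Kx^{b-2j},\qquad |V-w|\le2x^b,\qquad |V-w|\le Kx^{b+1}\ \text{ if }x\le r_N/2 .
\end{equation}
In this section the constants depend on $m$, $N$ and the order of differentiation, but not on $E$, $r$ or $r_N$.

For $0<x\le1$ define
\[
H(x)=\frac{w''(x)}{2a^2x^{2a-2}},\qquad Z=w-Hz^2,\qquad T=\chi(y/x^a)\,(V-w).
\]
Put $U=Z+T$ for $x>0$ and $U=0$ for $x\le0$, and set
\[
G=y^2+P+x^b+U=f+U-V .
\]
By \eqref{w},
\begin{equation}\label{HT}
|H^{(j)}|\le Kx^{2c-2-2j},\qquad |\partial_x^i\partial_y^jT|\le Kx^{b-2i-aj}.
\end{equation}

\medskip
\noindent\emph{Regularity.}
For bounded $y$, all derivatives of $U$ of order at most $m$ are $O(x)$ as $x\to0^+$, uniformly in $E$. For $Z$, this follows from \eqref{w}, \eqref{HT} and $2c-2-2m=18m-42\ge1$. For $T$, it follows from \eqref{HT}, except for the derivative $\partial_y^mT$, where we use the last estimate in \eqref{w}. Thus $G$ is $C^m$ on $\{|x|<1\}$.

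For each $\eps>0$, the derivatives of order at most $m+1$ are bounded uniformly in $E$ when $x\ge\eps$ and $y$ is bounded. So the derivatives of $G$ of order at most $m$ are locally bounded and equicontinuous, uniformly in $E$.

\medskip
\noindent\emph{Jets on $E$.}
Near a point $(x_i,y)$ with $y\le0$, we have $H=0$ and $\chi(y/x^a)=1$. So $U=V$ and $G=f$ there. On the line $x=0$, both $U$ and $V$ have zero $m$-jet. Hence $G$ and $f$ have the same $m$-jet on $E$.

\medskip
\noindent\emph{Convexity.}
For $|x|\le1$ put
\[
\Lambda=x^cz^2+x^{b-2}\ \ge\ 2|x|^{3c/2+a-1}|z| .
\]
The polynomial part of $G$ satisfies
\[
(P+x^b)_{xx}\ge\Lambda,\qquad P_{yy}\ge0,\qquad P_{xy}^2\le Kx^{2c+2}(z^2+x^{2a})\le K|x|\Lambda .
\]
Now let $x>0$. The function $H$ was chosen so that $w''=2Hz_x^2$. Therefore
\[
Z_{xx}=-H''z^2-(4H'z_x+2Hz_{xx})z,\qquad Z_{xy}=-2H'z-2Hz_x,\qquad Z_{yy}=-2H .
\]
Since $c\ge10$, \eqref{HT} gives $|Z_{yy}|\le Kx$ and
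\begin{align*}
|Z_{xx}|&\le K\big(x^{2c-6}z^2+x^{2c+a-5}|z|\big)\le K\big(x^{c-6}+x^{c/2-4}\big)\Lambda\le Kx\Lambda,\\
Z_{xy}^2&\le K\big(x^{4c-8}z^2+x^{4c+2a-6}\big)\le Kx\Lambda .
\end{align*}
On the support of $T$ we have $|z|\ge x^a/2$, so $\Lambda\ge x^{c+2a}/4$. Thus \eqref{HT} also gives
\[
|T_{xx}|\le Kx^{2c+2a-4}\le Kx\Lambda,\qquad T_{xy}^2\le Kx^{4c+2a-4}\le Kx\Lambda,\qquad |T_{yy}|\le Kx
\]
there. Altogether, for $|x|<1$ and all $y$,
\begin{equation}\label{G}
G_{xx}\ge(1-K|x|)\Lambda,\qquad G_{xy}^2\le K|x|\Lambda,\qquad G_{yy}\ge2-K|x| .
\end{equation}
In particular $D^2G\ge0$ wherever $K|x|\le1/2$.

Write $K_N$ for the constant in \eqref{G}. For $x\le0$ we have $U=0$. For $x\ge r_N$, the function $w$ is constant and $|V-w|\le2x^b$. So in these two regions \eqref{G} holds with a constant $K_0\ge1$ that depends only on $m$. Now choose
\[
r=\frac1{4K_0},\qquad r_N=\frac1{2K_N}.
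\]
Then $r$ does not depend on $N$, and $G$ is convex on the strip $\{|x|<2r\}$, which contains $\{d<r\}$.

Finally, apply Lemma~\ref{glob} with the same constant $A$ for all sets $E$ with at most $N$ points. We obtain convex functions on $\R^2$ with the required jets. By the regularity estimates and the Arzel\`a--Ascoli theorem, they form a relatively compact family in $C^m(\R^2)$. So $f$ is $N$-point extendable in $C^m$ for every $N$. \qed

\end{document}
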